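\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Periods of newforms of Saito--Kurokawa type]{Periods of newforms of Saito--Kurokawa type: a closed formula and simultaneous nonvanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd. We consider irreducible representations of the split group $SO(2n+1,F)$ which have a paramodular vector and are distinguished by the unramified nonsplit $SO(2n)$. Under a temperedness and a ramification hypothesis, Anandavardhanan reduced the periods of the newform against a family of conjugates of $SO(2n)$ to rank one. We remove both hypotheses, evaluate the periods in closed form in level at least four, and prove nonvanishing in level two. This determines the least number of these conjugates needed to make the newform a test vector in all cases. Over $\QQ_p$ it is two, and one conjugate serves all lifts of supercuspidal representations, including the previously open case of conductor two. Over $\FF_p$ we show that, for all but $p^{2/3+o(1)}$ of the $p$ conjugates, every correlation coefficient in every rank is nonzero. Such a conjugate exists whenever $p>10^7$. Its existence had been derived from a conjecture on Legendre polynomials, which we neither use nor prove.
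\end{abstract}

\maketitle

\section{Introduction}

Suppose that an irreducible representation of a group $G$ has, up to scalars, one vector fixed by a subgroup $H$ and one linear form invariant under a subgroup $K$. One wants to know the value of the form on the vector, and above all whether it is zero. Here $G$ is the split group $G_n=SO(2n+1,F)$, where $F$ is a $p$-adic field with ring of integers $\oo$ and odd residue cardinality $q$. The vector is the paramodular newform. The subgroup $K$ is one of the conjugates $K_{n,u}$, $u\in\oo$, of the quasi-split group $SO(2n)$ attached to the unramified extension $E=F(\sqrt\alpha)$, $\alpha\in\oo^\times$ (see \S\ref{groups}). We also treat the same question over $\FF_q$, with $H$ the split $SO(2n)$.

We first recall what is known. Burungale, He, Kobayashi and Ota \cite[\S7]{bhko} computed the period for supercuspidal representations of $G_1={\rm PGL}_2(\QQ_p)$ of even conductor at least four, and found an embedding of the torus for which it never vanishes. Conductor two leads to a problem about ${\rm PGL}_2(\FF_p)$, studied in \cite{vat,aj,ana25}. In \cite[Question 1]{ana25} Anandavardhanan asks whether a single embedding of the nonsplit torus makes all correlation coefficients of ${\rm PGL}_2(\FF_q)$ nonzero, and whether it can make them $p$-adic units. He answers both parts when $q\ne p$. The case $q=p$, which is the one needed for $\QQ_p$, was left open. In \cite{ana26} he reduces rank $n$ to rank one, over finite fields in general and over $p$-adic fields for lifts of ramified tempered representations.

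Let $\Pi_n$ be the set of nontrivial irreducible admissible representations of $G_n$ which are $K_{n,0}$-distinguished and have a nonzero paramodular vector. By \cite{ana26}, each $\pi\in\Pi_n$ is obtained by theta correspondence from a unique $K_{1,0}$-distinguished representation $\tau$ of $G_1$. For $\kappa=\pm1$ put
\[
T_\kappa=\{t\in\oo_E^\times\mid \bar t=t^\kappa\},
\]
so that $T_+=\oo^\times$ and $T_-$ is the group of norm one. If $\tau$ is spherical, put $r=0$. Otherwise $\tau$ has conductor $2r>0$, and it determines a sign $\kappa$ and a character $\chi$ of $T_\kappa$ of conductor $r$, up to inversion. The sign is $-1$ exactly when $\tau$ is supercuspidal (see \S\ref{types}).

Let $\varepsilon$ be the quadratic character of $\oo^\times$. For $u\in\oo$ the element $\Delta_u=\alpha^2u^2-\alpha$ is a unit, and we put
\[
\kappa(u)=\varepsilon(\Delta_u),\qquad
\gamma_u=\frac{\alpha u+\sqrt{\Delta_u}}{\alpha u-\sqrt{\Delta_u}}\in T_{\kappa(u)},\qquad
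\delta=\varepsilon(-\alpha)=(-1)^{(q+1)/2}.
\]
The choice of square root affects $\gamma_u$ only by inversion.

Let $v$ be the newform of $\pi$, placed as in \S\ref{groups}, and let $\Lambda_u$ be the $K_{n,u}$-invariant form. Let $\mathcal E$ be the span of $G_n(\oo)v$, with a $G_n(\oo)$-invariant inner product. Following \cite{gro}, define
\[
d(\pi)=\dim\mathcal E,\qquad
c(\pi;u)=\frac{|\Lambda_u(v)|^2}{\|\Lambda_u|_{\mathcal E}\|^2\,\|v\|^2}.
\]
Our first result shows that this makes sense, is free of choices, and can be computed.

\begin{theorem}\label{thm1}
Let $n\ge1$ and $\pi\in\Pi_n$. The minimal paramodular level of $\pi$ is $2r$, and the newform is unique up to scalars. The representation $\mathcal E$ of $G_n(\oo)$ is irreducible, and $\Lambda_u|_{\mathcal E}\neq0$. For every $u\in\oo$ we have
\[
d(\pi)\,c(\pi;u)=d(\tau)\,c(\tau;u).
\]
This number is $1$ if $r=0$. If $r\ge2$, then
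\[
d(\pi)\,c(\pi;u)=
\begin{cases}
\dfrac{q}{q-\kappa}\,\bigl|1+\delta^r\chi(\gamma_u)\bigr|^2&\text{if }\kappa(u)=\kappa,\\[6pt]
0&\text{if }\kappa(u)\ne\kappa.
\end{cases}
\]
\end{theorem}

\begin{remark}
For $\tau$ tempered and $r>0$, the statements on the newform and the reduction to rank one are \cite[Theorem 1.3]{ana26} in another normalization, and we use that theorem. For $n=1$, $F=\QQ_p$, $r\geq2$ and $\kappa=\kappa(u)=-1$, an explicit formula is \cite[Theorem 7.1]{bhko}, proved with the Kirillov model. Our computation uses coadjoint orbits, as in \cite{hn,hsy}.
\end{remark}

Call $U\subset\oo$ a \emph{test set} if for every $n\ge1$ and every $\pi\in\Pi_n$ there is $u\in U$ with $\Lambda_u(v)\neq0$. The next theorem includes level two, where Theorem \ref{thm1} gives no closed formula.

\begin{theorem}\label{thm2}
The least cardinality of a test set is $2[F:\QQ_p]+1$ if $E$ contains a primitive $p$-th root of unity, and $2[F:\QQ_p]$ otherwise. If only the $\pi$ with $\tau$ supercuspidal are considered, the least cardinality is $\dim_{\FF_p}T_-/T_-^p$, and this is $1$ if and only if $F=\QQ_p$.
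\end{theorem}

\begin{corollary}\label{cor}
Let $F=\QQ_p$, with $p$ any odd prime. Choose $u_\pm$ with $\kappa(u_\pm)=\pm1$ such that $\gamma_{u_\pm}$ is a topological generator of $T_\pm$. Then $\{u_+,u_-\}$ is a test set. Moreover $\Lambda_{u_-}(v)\ne0$ in every rank whenever $\tau$ is supercuspidal, whatever its conductor.
\end{corollary}

This settles the case of conductor two missing from \cite[\S7]{bhko} and \cite[Corollary 1.4]{ana26}. Theorem \ref{thm2} shows that those results cannot extend, with a single $u$, to any other field $F$.

Over a finite field there is no obstruction to using one $u$ for principal series and cuspidal representations together. Write $H_n$ for the split $SO(2n)$, and $c(\pi;u)=|\langle v_{H_n},v_{K_{n,u}}\rangle|^2$ for unit fixed vectors.

\begin{theorem}\label{thm3}
Let $p$ be an odd prime. Call $u\in\FF_p$ exceptional if $c(\pi;u)=0$ for some $n\ge1$ and some irreducible representation $\pi$ of $G_n(\FF_p)$ with fixed vectors for both $H_n$ and $K_{n,u}$. The number of exceptional $u$ is at most
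\[
3p^{2/3}\Bigl(\sum_{d\mid p-1}d^{-1/3}+\sum_{d\mid p+1}d^{-1/3}\Bigr)=p^{2/3+o(1)}.
\]
If $p>10^7$, there is a $u$ which is not exceptional.
\end{theorem}

We close by saying what remains open. Theorem \ref{thm3} and \cite[Theorem 1.2]{ana25} answer the first part of \cite[Question 1]{ana25} for every odd $q$ except primes below $10^7$, which we have not checked. For those primes, Proposition \ref{parity} gives one $u$ for the cuspidal representations, and two for all representations. The second part of the question is equivalent, for $q=p$, to the conjecture on Legendre polynomials \cite[Conjecture 1.7]{ana26}. We do not prove that conjecture.

\section{Preliminaries}

\subsection{The groups}\label{groups}

The notation is that of \cite[\S2.1]{ana26}, with $\alpha$ suppressed. Let $\pp=\varpi\oo$ be the maximal ideal of $\oo$, and let $\psi$ be an additive character of conductor $\oo$. Let $L_n$ be the $\oo$-lattice with basis $e_1,\dots,e_n,v_0,f_n,\dots,f_1$ and quadratic form
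\[
Q\Bigl(\sum x_ie_i+zv_0+\sum y_if_i\Bigr)=z^2+\sum x_iy_i .
\]
Put $B(x,y)=Q(x+y)-Q(x)-Q(y)$, $V_n=L_n\otimes F$ and $G_n=SO(V_n)$. The subgroups $H_n$ and $K_{n,u}$ are the stabilizers of $v_0$ and of
\[
\xi_u=(1-\alpha u^2)e_n+\alpha u\,v_0+\alpha f_n .
\]
We have $\xi_u=g_u\xi_0$, where $g_u\in G_n(\oo)$ is the image of $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ in the special orthogonal group of $\langle e_n,v_0,f_n\rangle$. Let $C_n(r)\subset G_n(\oo)$ be the principal congruence subgroup of level $\pp^r$. The paramodular group of level $2r$ is conjugate to
\[
\mathcal P_{n,2r}=H_n(\oo)C_n(r),
\]
and we always take the newform to be fixed by this group.

The $K_{n,0}$-invariant form $\Lambda$ on $\pi\in\Pi_n$ is unique up to scalars \cite{wal}. We put
\[
\Lambda_u=\Lambda\circ\pi(g_u^{-1}),\qquad \Phi_\pi(u)=\Lambda_u(v).
\]

For $n=1$ we identify $V_1$ with the trace zero matrices, so that $X^2=Q(X)$ and $B(X,Y)=\tr(XY)$. Then $H_1$ and $K_{1,u}$ are the tori $F[v_0]^\times/F^\times$ and $F[\xi_u]^\times/F^\times$. Their only involutions are $v_0$ and $\xi_u$. The product $v_0\xi_u$ has trace $2\alpha u$ and determinant $\alpha$, so $\gamma_u$ is the ratio of its eigenvalues.

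\begin{lemma}\label{gamma}
The element $\gamma_u$ is a nonsquare in $T_{\kappa(u)}$. Every nonsquare in $T_\kappa$ is $\gamma_u^{\pm1}$ for some $u\in\oo$ with $\kappa(u)=\kappa$.
\end{lemma}

\begin{proof}
We have $\gamma_u=y^2$ with $y=(\alpha u+\sqrt{\Delta_u})/\sqrt\alpha$, and $\bar y=-y^{\kappa(u)}$. This gives the first assertion. A nonsquare in $T_\kappa$ has a square root $y\in\oo_E^\times$, because $q-\kappa$ divides $(q^2-1)/2$, and necessarily $\bar y=-y^\kappa$. Hence $y+y^{-1}=2u\sqrt\alpha$ with $u\in\oo$. Then $y-y^{-1}=\pm2\sqrt{\Delta_u}/\sqrt\alpha$, which shows that $\kappa(u)=\kappa$ and $y^2=\gamma_u^{\pm1}$.
\end{proof}

\subsection{Results in higher rank}

Write $\theta_n$ for the small theta lift from ${\rm Mp}_2(F)$ to $G_n$, and $\theta_1^{\leftarrow}$ for the lift from $G_1$ to ${\rm Mp}_2(F)$, both with respect to $\psi$. The following is contained in \cite[Theorem 1.3]{ana26}.

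\begin{proposition}\label{ana}
Let $\pi\in\Pi_n$.
\begin{enumerate}
\item There is a unique irreducible representation $\tau$ of $G_1$ with $\pi\simeq\theta_n(\theta_1^{\leftarrow}(\tau))$, and it is $K_{1,0}$-distinguished. Every distinguished tempered $\tau$ of positive even conductor occurs, for every $n$.
\item If $\tau$ is tempered of conductor $2r>0$, then $\pi$ has minimal paramodular level $2r$, its newform is unique up to scalars, and $\Phi_\pi$ is a nonzero multiple of $\Phi_\tau$.
\end{enumerate}
\end{proposition}

For a character $\mu$ of $F^\times$, let $I_n(\mu)$ be the normalized induction of $\mu\boxtimes1$ from the stabilizer of an isotropic line. Thus $I_1(\mu)={\rm Ps}(\mu,\mu^{-1})$. The next result combines \cite[Proposition 5.3]{jan} and \cite[Lemma 6.1]{che}; see also \cite[Lemmas 4.2 and 4.5]{ana26}.

\begin{proposition}\label{jc}
Let $\mu$ have conductor $r\geq1$. If $I_1(\mu)$ is irreducible, so is $I_n(\mu)$. The space of paramodular vectors of level $m$ in $I_n(\mu)$ is zero for $m<2r$ and is a line for $m=2r$.
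\end{proposition}

\subsection{Types for ${\rm PGL}_2$}\label{types}

By Tunnell's criterion \cite{tun}, a $K_{1,0}$-distinguished irreducible $\tau$ which is not spherical has even conductor $2r>0$ and is one of the following.
\begin{itemize}
\item The infinite dimensional constituent of $I_1(\mu)$, with $\mu$ of conductor $r$. We put $\kappa=1$ and $\chi=\mu|_{\oo^\times}$. Let $\rho$ be the representation of $G_1(\oo/\pp^r)$ induced from the character $\chi$ of the Borel subgroup, unless $\chi=\varepsilon$, in which case let $\rho={\rm St}\otimes\varepsilon$.
\item A supercuspidal representation, compactly induced from a representation $\rho$ of $G_1(\oo)$. Here $\rho$ is attached, as in \cite[\S19]{bh}, to a character $\beta\mapsto\chi(\beta/\bar\beta)$ of $E^\times$, where $\chi$ is a character of $T_-$ of conductor $r$ and $\chi^2\ne1$. We put $\kappa=-1$.
\end{itemize}
Conversely, every $(\kappa,\chi)$ with $\chi^2\neq1$ comes from a distinguished tempered $\tau$. In all cases $\rho$ is an irreducible subrepresentation of $\tau|_{G_1(\oo)}$, trivial on $C_1(r)$. For $r=1$, these $\rho$ are exactly the nontrivial irreducible representations of $G_1(\FF_q)$ with fixed vectors for both tori \cite{aj}.

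Let $\Theta$ be the character of $\rho$. When $\chi^2\ne1$ we use the following standard facts; see \cite[\S\S6, 19]{bh} and \cite{hen}.
\begin{enumerate}
\item[(T1)] We have $\dim\rho=q^{r-1}(q+\kappa)$. If $r=1$, then $\Theta=\kappa$ on nontrivial unipotent elements.
\item[(T2)] Let $g\in{\rm GL}_2(\oo)$ have unit discriminant $\Delta$ and eigenvalue ratio $\lambda$. Then $\Theta(g)=\kappa^r(\chi(\lambda)+\chi(\lambda)^{-1})$ if $\varepsilon(\Delta)=\kappa$, and $\Theta(g)=0$ otherwise.
\item[(T3)] Let $r\ge2$ and $s=\lfloor r/2\rfloor$. For some unit $t$ with $\varepsilon(t)=\kappa$,
\[
\rho=\bigoplus_{X\in\mathcal O}\rho_X,\qquad \mathcal O=\{X\in L_1/\pp^sL_1\mid Q(X)=t\}.
\]
Here $\dim\rho_X=q^{r-2s}$, and for $Y\in\pp^{r-s}L_1$ the element $1+Y$ acts on $\rho_X$ by $\psi(\varpi^{-r}B(X,Y))$.
\end{enumerate}

\subsection{A lemma on normalization}

\begin{lemma}\label{schur}
Let $\pi\in\Pi_n$ with $\pi^{\mathcal P_{n,2r}}=\mathbb Cv\neq0$. Then $\mathcal E$ is irreducible. If $\Phi_\pi$ is not identically zero, then, with ${\rm vol}(\oo)=1$,
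\[
d(\pi)\,c(\pi;u)=|\Phi_\pi(u)|^2\Big/\int_\oo|\Phi_\pi(u')|^2\,du'.
\]
\end{lemma}

\begin{proof}
The space $\mathcal E$ is a representation of the finite group $G_n(\oo)/C_n(r)$ generated by an $H_n(\oo)$-fixed vector. So each of its constituents has such a vector. Since $\mathcal E^{H_n(\oo)}=\mathbb Cv$, there is only one constituent.

For $g\in G_n(\oo)$, the number $\Lambda(\pi(g^{-1})v)$ depends only on the $H_n(\oo)$-orbit of $g\xi_0$. Write $g\xi_0=y+\alpha u\,v_0$ with $y\perp v_0$. Then $Q(y)=\alpha(1-\alpha u^2)$ is a unit. By Witt's theorem over $\oo$, the group $G_n(\oo)$ is transitive on the vectors of norm $\alpha$ in $L_n$, and $H_n(\oo)$ is transitive on the integral vectors $y$ of a given unit norm. Hence $\Lambda(\pi(g^{-1})v)=\Phi_\pi(u)$. The number of such $y$ modulo $\pp^j$ does not depend on the unit, as one sees by scaling the $f_i$. So $u$ is uniformly distributed in $\oo$, and Schur orthogonality gives
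\[
\int_\oo|\Phi_\pi(u)|^2du=\int_{G_n(\oo)}|\Lambda(\pi(g^{-1})v)|^2dg=\frac{\|\Lambda|_{\mathcal E}\|^2\|v\|^2}{d(\pi)}.
\]
Finally $\|\Lambda_u|_{\mathcal E}\|=\|\Lambda|_{\mathcal E}\|$, because $g_u\in G_n(\oo)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By Lemma \ref{schur} it is enough to know $\Phi_\pi$ up to a nonzero scalar. Two families lie outside Proposition \ref{ana}(2): the spherical $\tau$ and the nontempered ramified principal series. We treat these first and then compute in rank one.

\subsection{Spherical representations}

The nonvanishing below is of a familiar kind (compare \cite{gp,kms}), and has a short direct proof.

\begin{proposition}\label{spherical}
If $\tau$ is spherical, then $\pi$ is spherical and $\Lambda(v)\ne0$.
\end{proposition}

\begin{proof}
The Howe correspondence for an unramified dual pair preserves spherical representations \cite[Chapitre 5]{mvw}. The difference between $SO$ and $O$ is immaterial here, since $SO(L_1)$ and $O(L_1)$ have the same orbits on $V_1$. So $\pi^{G_n(\oo)}$ is a line $\mathbb Cv$.

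Define $\varphi(g\xi_0)=\Lambda(\pi(g^{-1})v)$. This is a nonzero $G_n(\oo)$-invariant function on the quadric $Q=\alpha$. Let $a\in G_n$ multiply $e_n$ by $\varpi^{-1}$ and $f_n$ by $\varpi$, and fix the other basis vectors. The $G_n(\oo)$-orbits on the quadric are the sets $\|x\|=q^k$, $k\ge0$, where $\|\cdot\|$ is the norm defined by $L_n$. They have representatives $x_k=a^k\xi_0$. As $v$ is a Hecke eigenvector, there is a scalar $b$ with
\[
\int_{G_n(\oo)}\varphi(agx_k)\,dg=b\,\varphi(x_k)\qquad(k\geq0).
\]
Now $\|agx_k\|\le q^{k+1}$, with equality for $g$ near $1$. So $\varphi(x_{k+1})$ is a linear combination of $\varphi(x_0),\dots,\varphi(x_k)$. Therefore $\Lambda(v)=\varphi(x_0)\neq0$.
\end{proof}

\subsection{Ramified principal series}

\begin{proposition}\label{nontempered}
Let $\tau=I_1(\mu)$ be irreducible, with $\mu$ of conductor $r\ge1$. Then $\pi\simeq I_n(\mu)$, and the conclusions of Proposition \ref{ana}(2) hold, whether or not $\mu$ is unitary.
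\end{proposition}

\begin{proof}
Realize $I_n(\mu)$ on the locally constant functions on the nonzero isotropic vectors which satisfy $f(ax)=\mu(a)^{-1}|a|^{1/2-n}f(x)$. It is irreducible by Proposition \ref{jc}. For a Schwartz function $\phi$ on $V_n$ and $x$ isotropic, put
\[
f_\phi(x)=\int_{F^\times}\phi(ax)\mu(a)|a|^{n-1/2}\,d^\times a .
\]
We integrate shell by shell; small shells contribute zero because $\mu$ is ramified. The map $\phi\mapsto f_\phi$ is a $G_n$-equivariant surjection onto $I_n(\mu)$. In the Schr\"odinger model, the upper unipotent subgroup of ${\rm Mp}_2(F)$ fixes $f_\phi$. The diagonal element with entries $a,a^{-1}$ multiplies it by $|a|\mu(a)^{-1}$ times a ratio of Weil indices which is independent of $n$. By Frobenius reciprocity we get a nonzero map from the Weil representation to $\sigma\otimes I_n(\mu)$, where $\sigma$ is a genuine principal series independent of $n$. It is irreducible because $\mu^2\neq|\cdot|^{\pm1}$. Thus $\theta_n(\sigma)=I_n(\mu)$ for all $n\ge1$, and so $\pi\simeq I_n(\mu)$.

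Write $\mu=\mu_0|\cdot|^z$ with $\mu_0$ unitary. Let $\mathcal N$ be the set of primitive isotropic vectors in $L_n$, with its invariant probability measure. Restriction to $\mathcal N$ identifies all the spaces $I_n(\mu_0|\cdot|^z)$, compatibly with $G_n(\oo)$. Define $v$ on $\mathcal N$ by $v(x)=\mu(B(x,v_0))^{-1}$ if $B(x,v_0)$ is a unit, and $v(x)=0$ otherwise. It is fixed by $\mathcal P_{n,2r}$, so it is the newform by Proposition \ref{jc}. It does not depend on $z$.

For ${\rm Re}\,z>n$ put
\[
\Lambda^z(f)=\int_{\mathcal N}f(x)\,\mu(B(x,\xi_0))\,|B(x,\xi_0)|^{1/2-n}\,dx .
\]
The integrand is continuous and homogeneous of degree $1-2n$, so $\Lambda^z$ is $K_{n,0}$-invariant. Suppose that $f$ depends only on $x$ modulo $\pp^j$, with $j\geq r$. Every $x_0\in\mathcal N$ is linearly independent of $\xi_0$ modulo $\pp$. By Hensel's lemma, as $x$ runs over the class of $x_0$ modulo $\pp^j$, the value $B(x,\xi_0)$ is uniformly distributed in the ball $B(x_0,\xi_0)+\pp^j$. The integral of $\mu(b)|b|^{1/2-n}$ over this ball vanishes unless $B(x_0,\xi_0)$ has valuation at most $j-r$.

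Two things follow. First, $\Lambda^z(f)$ is a polynomial in $q^{-z}$. Since an element of $G_n$ acts on $f$ with coefficients polynomial in $q^{\pm z}$, the form $\Lambda^z$ extends to a $K_{n,0}$-invariant form for every $z$. Second, when $j=r$ only the $x$ with $B(x,\xi_0)\in\oo^\times$ contribute, so that $\Lambda^z(f)$ is independent of $z$. It is nonzero when $f$ is $\mu(B(x,\xi_0))^{-1}$ on that set and zero elsewhere.

By multiplicity one we may take $\Lambda=\Lambda^z$. The translates $\pi(g_u^{-1})v$ depend only on $x$ modulo $\pp^r$. Hence $\Phi_{I_n(\mu)}=\Phi_{I_n(\mu_0)}$ for every $n\geq1$, and Proposition \ref{ana}(2) applies to the tempered representation $I_1(\mu_0)$.
\end{proof}

\subsection{The computation in rank one}

Write $H=H_1(\oo)$ and $K=K_{1,u}\subset G_1(\oo)$. For a compact group $J$, let $e_J$ be the projection onto its fixed vectors in $\rho$.

\begin{proposition}\label{rankone}
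Let $r\geq2$. If $\kappa(u)\neq\kappa$, then $\tr(e_He_K)=0$. Otherwise
\[
\tr(e_He_K)=\frac{q^{2-r}}{q^2-1}\,\bigl|1+\delta^r\chi(\gamma_u)\bigr|^2 .
\]
\end{proposition}

\begin{proof}
Let $s=\lfloor r/2\rfloor$, and consider the subgroups
\[
H'=\{1+xv_0\mid x\in\pp^s\},\qquad K'=\{1+y\xi_u\mid y\in\pp^s\}.
\]
They preserve each $\rho_X$. By (T3), $e_{H'}$ kills $\rho_X$ unless $X\perp v_0$, and $e_{K'}$ kills $\rho_X$ unless $X\perp\xi_u$. The vectors orthogonal to both are the multiples of $v_0\xi_u-\alpha u$, which has norm $\Delta_u$. If $\kappa(u)\ne\kappa$, none of them lies in $\mathcal O$, and $e_{H'}e_{K'}=0$. Assume now that $\kappa(u)=\kappa$. Then exactly two of them, say $\pm X_0$, lie in $\mathcal O$.

We have
\[
\tr(e_He_K)=\frac1{q^{2s-2}(q^2-1)}\sum_{h\in H/H'}\ \sum_{k\in K/K'}\tr(h\,e_{H'}e_{K'}k).
\]
The term $(h,k)$ vanishes unless $khX_0=X_0$. In that case $hX_0=k^{-1}X_0$ is orthogonal to both $v_0$ and $\xi_u$, so it is $\pm X_0$. The groups $H/H'$ and $K/K'$ act freely on the vectors of unit norm in $v_0^\perp$ and $\xi_u^\perp$ modulo $\pp^s$. So only $(h,k)=(1,1)$ and $(h,k)=(v_0,\xi_u)$ contribute. Call these terms $A_1$ and $A_2$. It suffices to prove that
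\begin{equation}\label{twoterms}
A_1=2q^{2s-r},\qquad A_2=q^{2s-r}\delta^r\bigl(\chi(\gamma_u)+\chi(\gamma_u)^{-1}\bigr).
\end{equation}

If $r$ is even, $H'$ and $K'$ act trivially on the lines $\rho_{\pm X_0}$, and $A_1=2$. Let $r=2s+1$. For $h\in H'$ and $k\in K'$, write $hk=1+\varpi^sY$ with $Y\in L_1$. Modulo $\pp$, the vector $Y$ runs uniformly over the plane spanned by $v_0$ and $\xi_u$. If $Y\equiv0$, then $h,k\in C_1(s+1)$, and $hk$ has trace $q$ on $\rho_{\pm X_0}$. Otherwise $[X_0,Y]\not\equiv0$, so we can choose $Y'\in L_1$ with $\psi(\varpi^{-1}B(X_0,[Y,Y']))\ne1$. The commutator of $hk$ and $1+\varpi^sY'$ then acts on $\rho_{\pm X_0}$ by a scalar different from $1$, which forces $hk$ to have trace zero there. Hence $A_1=2q/q^2$.

The term $A_2$ is the average of $\Theta((v_0+x)(\xi_u+y))$ over $x,y\in\pp^s$. This matrix has trace $2(\alpha u+xy)$ and determinant $(1-x^2)(\alpha-y^2)$. After scaling, it has the characteristic polynomial of $v_0\xi_{u'}$, where
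\[
u'=\frac{u+xy/\alpha}{\sqrt{(1-x^2)(1-y^2/\alpha)}}\equiv u+\frac{R(x,y)}{2\alpha}\pmod{\pp^{r}},\qquad
R(x,y)=\alpha ux^2+2xy+uy^2 .
\]
By (T2), the value of $\Theta$ is $\kappa^r(\chi(\gamma_{u'})+\chi(\gamma_{u'})^{-1})$. The logarithmic derivative of $u\mapsto\gamma_u$ is $2\alpha/\sqrt{\Delta_u}$, so
\[
\gamma_{u'}/\gamma_u\equiv1+R(x,y)/\sqrt{\Delta_u}\pmod{\pp^r}.
\]
For even $r$ the right side is congruent to $1$, and \eqref{twoterms} follows. For odd $r$, since $\chi$ has conductor exactly $r$, we have $\chi(\gamma_{u'}/\gamma_u)=\psi_1(\varpi^{-2s}R(x,y))$ for a nontrivial additive character $\psi_1$ of $\FF_q$. The average of this binary Gauss sum, and of its conjugate, is
\[
q^{-1}\varepsilon(1-\alpha u^2)=q^{-1}\varepsilon(-\alpha)\varepsilon(\Delta_u)=q^{-1}\delta\kappa .
\]
Multiplying by $\kappa^r=\kappa$ gives \eqref{twoterms}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

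If $r=0$, the theorem follows from Proposition \ref{spherical}. Let $r\geq1$. The representation $\rho$ has nonzero fixed vectors for $H$ and for $K$. For $r=1$ this was recalled in \S\ref{types}. For $r\ge2$ it holds because the trace in Proposition \ref{rankone} is not identically zero, by Lemma \ref{gamma}. Now $\rho^H\subset\tau^{\mathcal P_{1,2r}}$ and $\rho^K\subset\tau^K$, and both larger spaces are lines. So the newform of $\tau$ generates $\rho$, and $\Lambda_u|_\rho$ is a nonzero multiple of the pairing with the $K$-fixed vector. Thus
\begin{equation}\label{trace}
d(\tau)=\dim\rho,\qquad c(\tau;u)=\tr(e_He_K).
\end{equation}
The first part of the proof of Lemma \ref{schur} then shows that $\Phi_\tau$ is not identically zero.

Propositions \ref{ana} and \ref{nontempered} cover every $\tau$ in \S\ref{types}. They give the level, the uniqueness of the newform, and the fact that $\Phi_\pi$ is a nonzero multiple of $\Phi_\tau$. Lemma \ref{schur} gives the statements about $\mathcal E$ and the equality $d(\pi)c(\pi;u)=d(\tau)c(\tau;u)$. The closed formula follows from \eqref{trace}, (T1) and Proposition \ref{rankone}.\qed

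\section{Proof of Theorem \ref{thm2}}

For $r\ge2$ everything can be read from Theorem \ref{thm1}. For $r=1$ we start, as in \cite[Lemma 2.1]{aj}, from the expression of \eqref{trace} as a character sum. The earlier works reduce this sum modulo $p$. We reduce it modulo $2$, where only one term survives.

\subsection{A congruence modulo two}

In this subsection all groups are over $\FF_q$. The reduction $\overline T_\kappa$ of $T_\kappa$ is cyclic of order $q-\kappa$.

\begin{proposition}\label{parity}
Let $u\in\FF_q$.
\begin{enumerate}
\item Suppose that $\kappa(u)=\kappa$ and that $\gamma_u$ generates $\overline T_\kappa$. Then $c(\rho;u)\ne0$ for every $\rho$ attached to a character $\chi$ of $\overline T_\kappa$ with $\chi^2\ne1$.
\item If $q\equiv\kappa(u)\pmod4$, then $c({\rm St}\otimes\varepsilon;u)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put
\[
\Sigma=(q^2-1)\,c(\rho;u)=\sum_{h\in H}\sum_{k\in K}\Theta(hk).
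\]
Every element of ${\rm PGL}_2(\FF_q)$ is conjugate to its inverse. So the involution $(h,k)\mapsto(h^{-1},k^{-1})$ preserves the summand. Its fixed points are the four pairs with $h\in\{1,v_0\}$ and $k\in\{1,\xi_u\}$. We have $\Theta(1)=q+\kappa$. By (T2), one of $\Theta(v_0)$ and $\Theta(\xi_u)$ is $\pm2$ and the other is $0$. Therefore, in the ring of algebraic integers,
\[
\Sigma\equiv\Theta(v_0\xi_u)=\kappa(\zeta+\zeta^{-1})\pmod 2,\qquad\zeta=\chi(\gamma_u)\neq\pm1 .
\]
All conjugates of $(\zeta+\zeta^{-1})/2$ have absolute value less than $1$. It is therefore an algebraic integer only if it is zero. Thus $\Sigma\ne0$ unless $\chi$ has order four.

Suppose that $\chi$ has order four, so that $4\mid q-\kappa$. The four fixed points contribute $q+\kappa\pm2\equiv0\pmod4$. The other terms come in equal pairs, and $\Theta$ is an even integer on semisimple elements. Hence $\Sigma\equiv\kappa N\pmod4$, where $N$ is the number of $(h,k)$ with $hk$ a nontrivial unipotent. In such a pair $h=v_0+x$ and $k=\xi_u+y$, with $x,y\in\FF_q$ and $x\ne\pm1$. The condition $\tr(hk)^2=4\det(hk)$ reads
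\[
(y+\alpha ux)^2=\Delta_u(x^2-1).
\]
As in \cite{aj,ana25}, we get $N=\sum_{x\ne\pm1}(1+\kappa\varepsilon(x^2-1))=q-2-\kappa$. So $\Sigma\equiv2\pmod4$.

(2) The functions on the nonzero isotropic vectors with $f(ax)=\varepsilon(a)f(x)$ afford $(\varepsilon\circ\det)\oplus({\rm St}\otimes\varepsilon)$. The first summand is nontrivial on both tori. So the fixed vectors in the second are $\varepsilon(B(x,v_0))$ and $\varepsilon(B(x,\xi_u))$. Evaluating at $x=-z^2e_1+zv_0+f_1$, we find that their inner product is a nonzero multiple of
\[
S=\sum_{z\in\FF_q^\times}\varepsilon(z+m/z-2u),\qquad m=u^2-\alpha^{-1}.
\]
No term vanishes, since $u^2-m$ is a nonsquare. The involution $z\mapsto m/z$ preserves the terms and has $1+\kappa(u)$ fixed points. If there are two, their terms have product $\varepsilon(u^2-m)=-1$ and cancel. Thus $S/2$ is a sum of $(q-2-\kappa(u))/2$ signs. This number of signs is odd when $q\equiv\kappa(u)\pmod4$.
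\end{proof}

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

Let $d_\kappa=\dim_{\FF_p}T_\kappa/T_\kappa^p$. The product map $T_+\times T_-\to\oo_E^\times$ has kernel and cokernel of order two. Hence $d_++d_-=\dim_{\FF_p}\oo_E^\times/\oo_E^{\times p}$, which is the first number in the theorem. Also $d_-\ge[F:\QQ_p]$, and $d_\pm=1$ when $F=\QQ_p$.

The group $T_\kappa$ is the product of a cyclic group $\langle\zeta\rangle$ of even order $q-\kappa$ and a pro-$p$ group with topological generators $t_1,\dots,t_{d_\kappa}$. Each $\zeta t_i$ is a nonsquare. By Lemma \ref{gamma} there is a set $U_\kappa$ of $d_\kappa$ elements $u$ with $\kappa(u)=\kappa$ whose $\gamma_u$ are the $\zeta t_i$, up to inversion. Let $\pi\in\Pi_n$.
\begin{itemize}
\item If $r=0$, then every $u$ has $\Lambda_u(v)\neq0$.
\item If $r\ge2$, then $\chi(t_i)\neq1$ for some $i$. The order of $\chi(\zeta t_i)$ is divisible by $p$, so $\chi(\zeta t_i)\ne\pm1$. By Theorem \ref{thm1}, the corresponding $u\in U_\kappa$ has $\Lambda_u(v)\ne0$.
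\item If $r=1$ and $\chi^2\ne1$, then every $u\in U_\kappa$ has $\Lambda_u(v)\neq0$, by Theorem \ref{thm1}, \eqref{trace} and Proposition \ref{parity}(1).
\item If $r=1$ and $\chi=\varepsilon$, then Proposition \ref{parity}(2) applies to one of $U_+$ and $U_-$.
\end{itemize}
So $U_+\cup U_-$ is a test set, and $U_-$ suffices for supercuspidal $\tau$. For $F=\QQ_p$ this is Corollary \ref{cor}.

Conversely, suppose that $U$ has fewer than $d_\kappa$ elements with $\kappa(u)=\kappa$. There is then a character $\chi_0$ of $T_\kappa$ of order $p$ which is trivial on all their $\gamma_u$. Its conductor $r$ is at least $2$. The quadratic character $\eta$ of $T_\kappa$ has conductor one, and it is $-1$ on all these $\gamma_u$ by Lemma \ref{gamma}. So one of $\chi=\chi_0$ and $\chi=\chi_0\eta$ satisfies $\delta^r\chi(\gamma_u)=-1$ for all of them. By Proposition \ref{ana}(1), the pair $(\kappa,\chi)$ comes from some $\pi\in\Pi_n$, for any $n$. Theorem \ref{thm1} gives $\Lambda_u(v)=0$ for every $u\in U$. This proves both lower bounds.\qed

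\section{Proof of Theorem \ref{thm3}}

The vanishing of a correlation coefficient is invariant under Galois conjugation. It is therefore enough to look at one Legendre polynomial for each divisor of $p\pm1$, instead of all of them. Their degrees can still add up to more than $p$, so we need a bound for the number of roots which is better than the degree.

We use Stepanov's method. It was applied to polynomials satisfying differential equations by Mit'kin and by Heath-Brown \cite{hb}, and to certain truncated hypergeometric series, with weaker exponents, by Ghosh and Ward \cite{gw1,gw2}. The nonvanishing of the auxiliary polynomial comes from a version in characteristic $p$ of Shidlovskii's determinant argument \cite{shi}.

\subsection{A zero estimate}

Let $0<j<p/2$, and let $y\in\FF_p[x]$ be the reduction of the Legendre polynomial $P_j$. Put $\partial=(1-x^2)\,d/dx$ and $z=\partial y$. Legendre's equation says that
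\[
\partial z=-j(j+1)(1-x^2)y .
\]
We have $\deg y=j$, $y(1)=1$ and $y(-1)=\pm1$. Since $j<p$, the equation shows that the roots of $y$ are simple. So $y$ and $z$ are coprime.

Extend $\partial$ to $\FF_p(x)[Y,Z]$ by $\partial Y=Z$ and $\partial Z=-j(j+1)(1-x^2)Y$. Write $R^*=R(x,y,z)$, so that $(\partial R)^*=\partial(R^*)$. For $a,m\geq0$, let $\mathcal F(m,a)$ be the space of forms
\[
R=\sum_{i=0}^m f_i(x)Y^iZ^{m-i},\qquad f_i\in\FF_p[x],\quad\deg f_i\le a+i .
\]
It has dimension $(m+1)(a+1+m/2)$, and $\partial\mathcal F(m,a)\subset\mathcal F(m,a+1)$.

\begin{lemma}\label{zero}
Suppose that $a+m<j$ and $(m+1)(a+m)<p$. If $0\neq R\in\mathcal F(m,a)$, then $R^*\neq0$ and ${\rm ord}_{x=1}R^*<p$.
\end{lemma}

\begin{proof}
If $R^*=0$, then $y$ divides the first nonzero $f_i$, whose degree is less than $j$. This is impossible, so $R^*\ne0$.

The linear forms $W=zY-yZ$ and $S=Y/y$ are independent, and they satisfy $\partial W=0$ and $\partial S=-W/y^2$. When $R$ is written in terms of $S$ and $W$, the coefficient of $S^m$ is $R^*$. Let $\mathcal M$ be the $\FF_p(x)$-span of all the $\partial^kR$. It is stable under $\partial$ and contains a form of degree $m$ in $S$. Suppose that it contains
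\[
S^iW^{m-i}+gS^{i-1}W^{m-i+1}+\cdots\qquad(1\le i\le m),
\]
where the dots stand for lower powers of $S$. Then it contains the derivative
\[
(\partial g-i/y^2)S^{i-1}W^{m-i+1}+\cdots .
\]
The leading coefficient here is nonzero: $i/((1-x^2)y^2)$ has a nonzero residue at $x=1$, and so it cannot equal $dg/dx$. By descending induction, $\mathcal M$ contains a form of every degree $i\le m$ in $S$. It therefore has dimension $m+1$, and $R,\partial R,\dots,\partial^mR$ are linearly independent.

The determinant $\mathcal D$ of their coefficients in the basis $Y^iZ^{m-i}$ is thus nonzero. Its $(k,i)$ entry has degree at most $a+k+i$, so $\deg\mathcal D\le(m+1)(a+m)<p$. By Cramer's rule, $\mathcal Dy^m$ is an $\FF_p[x]$-linear combination of the $\partial^k(R^*)$. The operator $\partial$ does not lower the order of vanishing at $x=1$, and $y(1)\neq0$. Hence ${\rm ord}_{x=1}R^*\le\deg\mathcal D<p$.
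\end{proof}

\subsection{Roots of Legendre polynomials}

\begin{proposition}\label{roots}
Let $p>1400$ and $0\le j<p/2$. Then $P_j$ has at most $3(pj)^{1/3}$ roots $x_0\in\overline\FF_p$ with $x_0^p=-x_0$.
\end{proposition}

\begin{proof}
Put $t=(pj)^{1/3}$. We may assume that $j>3t$. Note that $p/t>(2p)^{1/3}>14$. Let $M=\lceil p/t\rceil$, and let $J$ be the least even integer with $J\geq2j/t$. Put
\[
m=M-1,\qquad D=JM/2,\qquad b=J+\lfloor D/2\rfloor,\qquad a=b-m .
\]
Since $J\ge8$, we have $a\ge0$. From $J<2j/t+2<\frac83\,j/t$ and $p/t>14$ we get
\[
Mb\le\frac{JM(M+4)}4<\frac23\cdot\frac{15}{14}\cdot\frac{19}{14}\cdot\frac{p^2j}{t^3}<p .
\]
In particular $b<p/M\le t<j$ and $D\le2b<p$. So Lemma \ref{zero} applies to $\mathcal F(m,a)$.

Consider the polynomials
\[
\Psi=\sum_{l=0}^{J-1}(x^p-1)^lR_l^*,\qquad R_l\in\mathcal F(m,a).
\]
Let $f_{l,k}$ be the coefficient of $Z^m$ in $\partial^kR_l$; it has degree at most $a+k$. At a root $x_0$ as in the statement,
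\[
(\partial^k\Psi)(x_0)=z(x_0)^m\sum_{l=0}^{J-1}(-x_0-1)^lf_{l,k}(x_0).
\]
We require the polynomial $\sum_l(-x-1)^lf_{l,k}(x)$ to be zero for $0\le k<D$. The number of linear conditions is at most
\[
\sum_{k=0}^{D-1}(a+k+J)=D\Bigl(a+J+\frac{D-1}2\Bigr)\le D(a+b).
\]
The number of unknowns is $JM(a+1+m/2)=D(a+b+2)$. So there is a solution in which not all the $R_l$ are zero.

By Lemma \ref{zero}, the nonzero terms of $\Psi$ have distinct orders at $x=1$. Hence $\Psi\ne0$. Each $x_0$ is different from $\pm1$, and $D<p$, so $\Psi$ vanishes at $x_0$ to order at least $D$. Finally
\[
\deg\Psi\le(J-1)p+a+m(j+1)<Jp+Mj .
\]
The number of roots is therefore less than $(Jp+Mj)/D=2p/M+2j/J\le3t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

By \cite[Theorem 1.1]{ana26}, the representations in question for $G_n(\FF_p)$ and for $G_1(\FF_p)$ are in a bijection which preserves $(\dim\pi)\,c(\pi;u)$. So we may take $n=1$. The trivial representation has $c=1$. Any other one is attached to a character $\chi$ of $\overline T_\kappa$, whose order $d$ divides $p-\kappa$. Since $c(\rho;u)=(p^2-1)^{-1}\sum_{h,k}\Theta(hk)$, Galois conjugation shows that the set
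\[
\mathcal Z_{\kappa,d}=\{u\in\FF_p\mid c(\rho;u)=0\}
\]
depends only on $\kappa$ and $d$.

Fix an identification $\mathbb C\simeq\overline\QQ_p$. By \cite[Theorem 1.1]{ana25}, in the present normalization \cite[Corollary 1.6]{ana26},
\[
c(\rho;u)\equiv P_j(u\sqrt\alpha)^2\pmod p
\]
for an index $0\le j<p/2$. Here $\chi^{\pm1}$ is the $j$-th power of the Teichm\"uller character of $\overline T_\kappa$ if $\kappa=1$, and its $(j+1)$-th power if $\kappa=-1$. Among the characters of order $d$, choose the one with $j=(p-1)/d$ if $\kappa=1$, and the one with $j=(p+1)/d-1$ if $\kappa=-1$. In both cases $j\le p/d$. The elements $x_0=u\sqrt\alpha$ satisfy $x_0^p=-x_0$. So for $p>1400$, Proposition \ref{roots} gives
\[
|\mathcal Z_{\kappa,d}|\le3p^{2/3}d^{-1/3}.
\]
Summing over $\kappa$ and $d$ proves the bound. For $p\le1400$ it is trivial, since the two divisor sums add up to more than $4$ and $12p^{2/3}>p$. The divisor bound shows that it is $p^{2/3+o(1)}$.

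For the last assertion, put $h(N)=N^{-1/8}\sum_{d\mid N}d^{-1/3}$, a multiplicative function. The ratio $h(\ell^{e+1})/h(\ell^e)$ decreases with $e$, so the maximum of $h$ on the powers of a prime $\ell$ is found by a short calculation:
\[
\begin{array}{c|ccccccc}
\ell&2&3&5&7&11&13&\ge17\\ \hline
\text{maximizing }e&5&3&1&1&1&1&0\\
\max_e h(\ell^e)\le&2.36&1.67&1.30&1.20&1.08&1.04&1
\end{array}
\]
The bounds at the odd primes have product less than $2.93$. No odd prime divides both $p-1$ and $p+1$. One of these two numbers is twice an odd number, and $h(2)<1.65$. Hence
\[
h(p-1)+h(p+1)\le2.36\cdot2.93+1.65<8.6 .
\]
The number of exceptional $u$ is thus at most $25.8\,p^{2/3}(p+1)^{1/8}$. For $p>10^7$ this is less than $26\,p^{19/24}$, which is less than $p$ because $p^{5/24}>28$.\qed

\end{document}
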